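\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Simple trades cannot improve on random serial dictatorship in balanced markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is open whether a strategy-proof mechanism can dominate random serial dictatorship (RSD) when there are as many objects as agents. We give a partial answer that holds for every market size. Any such improvement is a balanced scheme for trading probability shares. We prove that no sum of \emph{simple} schemes improves on RSD, or on any other ex post efficient mechanism. Simple schemes may involve all agents, and they place no restriction on how one agent's report affects the amounts that others trade. Sums of them do improve on RSD when agents outnumber objects. As a consequence, an improvement in a balanced market cannot be confined to one rank per agent. The question remains open for schemes outside this class.
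\end{abstract}

\noindent\textbf{Keywords}: random assignment; random serial dictatorship; strategy-proofness; constrained efficiency

\noindent\textbf{JEL Classification}: C78, D47, D82

\section{Introduction}

Random serial dictatorship (RSD) is the benchmark lottery for assigning objects without money. Agents are ordered at random, and each takes her favorite remaining object. RSD is strategy-proof and ex post efficient. At some profiles, however, agents can all gain by exchanging probability shares \citep{BM}.

Whether a strategy-proof mechanism can collect any of these gains, without ever harming anyone, is a question that goes back to \citet{Zhou}. It can when agents have outside options \citep{Erdil}. It also can when the numbers of agents and objects differ, apart from small cases \citep{BZH,CP}. The case that remains open is the classical one, with $n\ge 6$ agents, $n$ objects and no outside option.

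This paper answers the question negatively for a broad class of improvements. We do not settle it in full. We describe an improvement by a \emph{trading scheme}, which records how much each agent gains on each set of objects that she might rank on top. A scheme is \emph{simple} if, roughly, an agent who can gain at all can accept one trade and decline all the others. For instance, a scheme is simple if each agent has a fixed menu of trades whose wanted sets are not nested and never meet her offered sets (Proposition \ref{prop:classes}). The amounts traded may depend on the other agents' reports in any way.

Our main result is that no nonzero sum of simple schemes can be added to an ex post efficient mechanism in a balanced market (Theorem \ref{thm:main}). Balance is essential: the mechanisms of \citet{CP}, which dominate RSD when agents outnumber objects, add to RSD a sum of simple schemes. It follows that in any strategy-proof improvement on RSD, some agent must gain on two nested sets of objects, and hence at two different ranks (Corollary \ref{cor:rank}). The result extends to multi-unit demand (Proposition \ref{prop:multi}).

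The proof uses one consequence of efficiency: an agent cannot gain on a set if every object outside it is somebody else's first choice. It is tempting to look for a contradiction by letting the recipient of a traded object rank it first. This fails, because she may then receive a different object, and because an agent who is not trading may block the trade. We move in the opposite direction. One at a time, each trading agent \emph{demotes} her first choice until it is the object she receives. She pays with an object that is not the first choice of anyone who has yet to move. These trades cannot close a cycle, so balance always requires one more trader, and eventually there is none.

Section \ref{sec:model} gives the model and Section \ref{sec:schemes} defines trading schemes. Section \ref{sec:results} states the results, Section \ref{sec:multi} treats multi-unit demand, and Section \ref{sec:conclusion} describes what is left open. Proofs are in the appendix.

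\paragraph{Related literature}
The closest results are those of \citet{BE} and \citet{CP}. \citet{BE} prove that RSD is not dominated by a strategy-proof mechanism satisfying \emph{bounded invariance}. This axiom says that an agent cannot affect the allocation of an object by reordering objects she ranks below it. We impose no condition of this kind and restrict instead the menus that agents face.

\citet{CP} give a computer-assisted proof that RSD is undominated for $n=5$. They also show that, for any $n$, an improvement cannot be confined to a fixed pair of agents. Our result allows any number of traders, and it neither implies nor follows from these results. \citet{BZH} determine the market sizes in which ex post efficiency, strategy-proofness and equal treatment of equals characterize RSD. \citet{SP} use bilateral trades like those of Example \ref{ex:pair} to build strategy-proof, envy-free mechanisms.

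\section{The model}\label{sec:model}

There is a finite set $N$ of agents and a finite set $O$ of objects. The market is \textbf{balanced} if $|N|=|O|$. Each agent $i$ reports a strict ranking $R_i$ of $O$, and $R=(R_i)_{i\in N}$ is a profile. A \textbf{top set} of $R_i$ consists of its $k$ best objects, for some $0\le k\le |O|$. We write $U_i(a)$ for the top set whose worst object is $a$, and $\one_a$ for the unit vector of $a$.

\paragraph{Mechanism} In a balanced market, a \textbf{mechanism} $f$ maps each profile to a bistochastic matrix $f(R)$. Let $f_i(R;S)$ be the probability that $i$ receives an object in $S$. The mechanism is \textbf{strategy-proof} if
\[
f_i(R;S)\ge f_i((R_i',R_{-i});S)
\]
for all $i$, $R$, $R_i'$ and all top sets $S$ of $R_i$. It is \textbf{ex post efficient} if each $f(R)$ is a convex combination of matchings that are Pareto efficient at $R$. We use the standard fact that a matching is Pareto efficient if and only if it is the outcome of a serial dictatorship \citep{AS}. RSD is the average of all serial dictatorships.

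\paragraph{Dominance} A mechanism $g$ \textbf{weakly dominates} $f$ if $g_i(R;S)\ge f_i(R;S)$ for all $i$, $R$ and all top sets $S$ of $R_i$. It \textbf{dominates} $f$ if also $g\ne f$.

\begin{lemma}\label{lem:cover}
Let $f$ be ex post efficient in a balanced market, and let $S$ be a top set of $R_i$. If every object outside $S$ is ranked first by some agent other than $i$, then $f_i(R;S)=1$.
\end{lemma}

\section{Trading schemes}\label{sec:schemes}

In this section the numbers of agents and objects are arbitrary.

\begin{definition}
A \textbf{trading scheme} $G$ consists of numbers $G_i(S;R_{-i})\ge0$, one for each $i\in N$, $S\subseteq O$ and $R_{-i}$, such that $G_i(\emptyset;R_{-i})=G_i(O;R_{-i})=0$ and the \textbf{trades}
\[
t_{i,a}(R)=G_i(U_i(a);R_{-i})-G_i(U_i(a)\setminus\{a\};R_{-i})
\]
satisfy
\begin{equation}\label{eq:balance}
\sum_{i\in N}t_{i,a}(R)=0\qquad\text{for all $R$ and all $a\in O$.}
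\end{equation}
\end{definition}

If $S$ is a top set of $R_i$, then $\sum_{a\in S}t_{i,a}(R)=G_i(S;R_{-i})$. So $G_i(S;R_{-i})$ is the gain in the probability of $S$ for an agent who ranks $S$ on top. The \textbf{gain sets} of agent $i$ are the members of
\[
\G_i=\{S\subseteq O: G_i(S;R_{-i})>0\text{ for some }R_{-i}\}.
\]

Every strategy-proof improvement is a trading scheme. This rests on a standard invariance property of strategy-proof mechanisms \citep{Gibbard,MS}.

\begin{lemma}\label{lem:scheme}
If $f$ and $g$ are strategy-proof and $g$ weakly dominates $f$, then $g-f$ is the trade of a unique trading scheme.
\end{lemma}

\paragraph{Examples} In the examples, agents who are not mentioned have zero gains.

\begin{example}\label{ex:pair}
Fix agents $i,j$ and objects $a,b$. If $i$ prefers $a$ to $b$ and $j$ prefers $b$ to $a$, they exchange an amount $x\ge0$, which may be any function of the remaining agents' reports. Then $G_i(S;R_{-i})=x$ if $a\in S$, $b\notin S$ and $j$ prefers $b$ to $a$. Otherwise it is zero. The gain of $j$ is symmetric.
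\end{example}

\begin{example}\label{ex:three}
Fix objects $a,b,c$. Agent 1 is willing if she prefers both $a$ and $b$ to $c$. Agent 2 is willing if she prefers $c$ to $a$, and agent 3 is willing if she prefers $c$ to $b$. If all three are willing, agent 1 gives one unit of $c$ and receives one unit of the \emph{worse} of $a$ and $b$ in her ranking. She trades with agent 2 if this is $a$, and with agent 3 if it is $b$. Otherwise nobody trades.

This is a trading scheme. Agent 1 gains on the sets that contain $a$ and $b$ but not $c$. She never receives her first choice, and her trade with agent 2 can be blocked by agent 3, who takes no part in it.
\end{example}

\paragraph{Formal definition of simple schemes} In both examples, each trader has a set of objects that she wants and a set that she may give up.

\begin{definition}\label{def:simple}
Given a scheme $G$, an \textbf{offer} to agent $i$ is a pair $(A,B)$ of disjoint nonempty sets of objects with two properties.
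\begin{enumerate}
\item[(O1)] For every $R_{-i}$, if $G_i(A;R_{-i})>0$ then $G_i(O\setminus B;R_{-i})>0$.
\item[(O2)] For every $a\in A$ and $b\in B$, there is a ranking in which $A$ is a top set, $a$ is the worst object of $A$, $b$ comes directly after $a$, and no top set other than $A$ belongs to $\G_i$.
\end{enumerate}
The scheme is \textbf{simple} if the following holds for all $i$ and $R_{-i}$: whenever $G_i(S;R_{-i})>0$ for some $S$, there is an offer $(A,B)$ to $i$ with $G_i(A;R_{-i})>0$.
\end{definition}

Condition (O1) says that an agent who gains by ranking $A$ on top also gains by ranking $B$ at the bottom. Condition (O2) says that she can exchange $b$ for $a$ and decline everything else. The next result gives two sufficient conditions that are easier to check. An \emph{antichain} is a family of sets none of which properly contains another.

\begin{proposition}\label{prop:classes}
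A scheme is simple if every agent $i$ satisfies one of the following conditions.
\begin{enumerate}
\item[(1)] There is a set $D\subseteq O$ such that $G_i(S;R_{-i})$ depends on $S$ only through $S\cap D$, and $\{S\cap D:S\in\G_i\}$ is an antichain.
\item[(2)] There are nonempty sets $A^1,\dots,A^r,B^1,\dots,B^r$ and functions $x^h\ge0$ such that
\[
G_i(S;R_{-i})=\sum_{h=1}^r x^h(R_{-i})\,\one\{A^h\subseteq S,\ B^h\cap S=\emptyset\},
\]
where $A^h\not\subseteq A^{h'}$ for $h\neq h'$, and $A^h\cap B^{h'}=\emptyset$ for all $h,h'$.
\end{enumerate}
\end{proposition}

Both examples satisfy (2) with $r=1$. The terms in (2) need not balance separately. Only the total trade is subject to \eqref{eq:balance}.

\section{No improvement through simple schemes}\label{sec:results}

\subsection{A no-trade theorem}

A scheme \textbf{respects first choices} if $G_i(S;R_{-i})=0$ whenever every object outside $S$ is ranked first by some agent other than $i$.

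\begin{theorem}\label{thm:notrade}
For any numbers of agents and objects, a simple scheme that respects first choices is identically zero.
\end{theorem}

Example \ref{ex:three} shows that the failure may lie away from the trade one starts with. Let there be three objects, and suppose agents 1 and 2 trade. Agent 2 never gives up agent 1's first choice. Now let agent 2 report $b\succ c\succ a$, and let agent 1 report $a\succ b\succ c$. Agent 3 then gains on $\{a,c\}$, although $b$ is the first choice of agent 2.

\subsection{Constrained efficiency}

\begin{theorem}\label{thm:main}
Let $f$ be an ex post efficient mechanism in a balanced market. Let $t$ be the trade of a finite sum of simple schemes. If $f+t$ is a mechanism, then $t=0$.

In particular, for every $n$, no strategy-proof mechanism dominates RSD by a scheme that is a sum of simple schemes.
\end{theorem}

Different summands may give the same agent different menus, so the sum need not itself be simple.

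The theorem separates balanced markets from those with surplus agents. Consider the correlated versions of RSD that \citet{CP} construct for $|N|>|O|\ge3$. By their Lemma 3, these differ from RSD through exchanges between two agents who disagree about two objects. The objects and the amount are determined by the other agents' reports. Grouping the exchanges by the two agents and the two objects gives a sum of schemes as in Example \ref{ex:pair}. So sums of simple schemes improve on RSD in all those markets, and in no balanced market.

Taking $D=O$ in Proposition \ref{prop:classes}(1) gives a restriction on \emph{every} strategy-proof improvement.

\begin{corollary}\label{cor:rank}
In a balanced market, let $f$ be strategy-proof and ex post efficient, and let a strategy-proof mechanism $g$ dominate $f$. Then some agent has two gain sets $S\subsetneq S'$.

In particular, there are no ranks $(k_i)_{i\in N}$ such that $g$ changes, for each agent $i$, only her probability of receiving one of her $k_i$ best objects, leaving the probabilities of all her other top sets as under $f$.
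\end{corollary}

\section{Multi-unit demand}\label{sec:multi}

Suppose agent $i$ is to receive $q_i\ge1$ objects, where $\sum_iq_i=|O|$. A mechanism now returns a matrix with entries in $[0,1]$, row sums $q_i$ and column sums one. The number $f_i(R;S)$ is the expected number of objects from $S$ that $i$ receives. In a serial dictatorship, each agent in turn takes her $q_i$ best remaining objects.

\begin{proposition}\label{prop:multi}
Suppose each $f(R)$ is a convex combination of outcomes of serial dictatorships at $R$. Let $t$ be the trade of a finite sum of simple schemes. If $f+t$ is a mechanism, then $t=0$.
\end{proposition}

\section{Concluding remarks}\label{sec:conclusion}

We have not shown that RSD is undominated among all strategy-proof mechanisms. By Lemmas \ref{lem:cover} and \ref{lem:scheme}, that would follow for every $n$ if Theorem \ref{thm:notrade} held without the word ``simple''. We do not know whether it does.

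Our proof needs simplicity to keep each agent at a single trade once she has moved. In a general scheme, later changes in the other reports may give her a gain on a larger or a smaller top set, and the new trade may close a cycle. A mechanism that dominates RSD in a balanced market, if there is one, must rely on trades that cannot be separated in this way.

\appendix
\section{Proofs}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:cover}}]
We prove a statement that also covers Section \ref{sec:multi}. Let the quotas satisfy $q_j\ge1$ and $\sum_jq_j=|O|$. We show that, under the hypothesis on $S$, agent $i$ takes only objects from $S$ in every serial dictatorship.

Let $W$ be the set of objects remaining at her turn, and let $L$ be the set of agents who choose after her. Then $|W|=q_i+\sum_{j\in L}q_j$. Each object in $W\setminus S$ is the first choice of an agent other than $i$. That agent belongs to $L$, since otherwise she would have taken it. Distinct objects correspond to distinct agents, so $|W\setminus S|\le|L|\le|W|-q_i$. Hence $|W\cap S|\ge q_i$. Since $S$ is a top set, $i$ takes only objects from $S$.

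The lemma is the case in which all quotas equal one.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:scheme}}]
Fix $i$, $R_{-i}$ and $S$. If $S$ is a top set of both $R_i$ and $R_i'$, strategy-proofness applied in both directions gives $f_i(R;S)=f_i((R_i',R_{-i});S)$. The same holds for $g$. So
\[
G_i(S;R_{-i})=g_i(R;S)-f_i(R;S)
\]
does not depend on which ranking $R_i$ with top set $S$ is used. It is nonnegative by weak dominance, and it vanishes for $S=\emptyset$ and $S=O$. Its trade is $g-f$, which satisfies \eqref{eq:balance} because both matrices have column sums one. A scheme is determined by its trade, by summing over top sets.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:classes}}]
(1) Suppose $G_i(S;R_{-i})>0$. Put $A=S\cap D$ and $B=D\setminus A$. Then $G_i(A;R_{-i})>0$. The set $A$ is nonempty because $G_i$ vanishes at $\emptyset$, and $B$ is nonempty because $G_i$ vanishes at $O$. Condition (O1) holds because $(O\setminus B)\cap D=A$.

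For (O2), take any ranking that starts with $A$, with $a$ last among these objects, and continues with $b$. A smaller top set meets $D$ in a proper subset of $A$. A larger one meets $D$ in a proper superset of $A$. Since $A$ belongs to the antichain, neither is in $\G_i$.

(2) We have $G_i(A^h;R_{-i})=x^h(R_{-i})$ and $G_i(O\setminus B^h;R_{-i})\ge x^h(R_{-i})$. This gives (O1) for $(A^h,B^h)$. It also shows that if $G_i(\,\cdot\,;R_{-i})$ is not zero, then $G_i(A^h;R_{-i})>0$ for some $h$.

For (O2), let $B^*=\bigcup_{h'}B^{h'}$. List $A^h$ with $a$ last, then $b$, then the rest of $B^*$, then all remaining objects. A top set smaller than $A^h$ contains no $A^{h'}$. A top set between $A^h\cup\{b\}$ and $A^h\cup B^*$ contains no $A^{h'}$ with $h'\ne h$, and it meets $B^h$. A still larger top set meets every $B^{h'}$. So none of these sets is in $\G_i$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:notrade}}]
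Suppose $G$ is simple, respects first choices, and is not zero.

Call agent $i$ \emph{active} at $R$ if $G_i(S;R_{-i})>0$ for some top set $S$ of $R_i$. An agent who is not active has $t_i(R)=0$. Call a ranking of agent $i$ \emph{normal} if it is as in (O2) for some offer to $i$. Since $G\ne0$, some profile has an active agent. Among such profiles, call \emph{maximal} those with the largest number of normal rankings.

\medskip
\noindent\textbf{Step 1.} \emph{At a maximal profile $R$, every active agent has a normal ranking.}

Let $i$ be active at $R$. By simplicity, there is an offer $(A,B)$ with $G_i(A;R_{-i})>0$. If $R_i$ were not normal, we could replace it by a ranking as in (O2) for this offer. Agent $i$ would remain active and the number of normal rankings would rise, a contradiction.

\medskip
\noindent\textbf{Step 2.} \emph{The construction.}

Fix a maximal profile $R^0$, and let $a_j$ be the first choice of agent $j$ at $R^0$. For $k=0,1,2,\dots$ we construct distinct agents $i_1,\dots,i_k$, objects $b_1,\dots,b_k$ and a maximal profile $R^k$ with the following properties.
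\begin{enumerate}
\item[(a)] Every agent $j\notin\{i_1,\dots,i_k\}$ reports $R^0_j$ at $R^k$.
\item[(b)] For each $p\le k$, agent $i_p$ reports at $R^k$ a ranking with a top set $A_p$ such that $a_{i_p}$ is the worst object of $A_p$, the object $b_p$ comes directly after it, and no other top set is in $\G_{i_p}$.
\item[(c)] For each $p\le k$, we have $b_p\ne a_j$ for all $j\notin\{i_1,\dots,i_{p-1}\}$.
\item[(d)] Some agent outside $\{i_1,\dots,i_k\}$ is active at $R^k$.
\end{enumerate}
These properties hold for $k=0$. Suppose they hold for $k$, and let $i$ be an agent as in (d).

By Step 1, the ranking $R^k_i=R^0_i$ is normal, for some offer $(A,B)$. Its only top set that can be in $\G_i$ is $A$. Since $i$ is active, $G_i(A;R^k_{-i})>0$. Also $a_i\in A$, because $A$ is a nonempty top set of $R^0_i$.

By (O1), $G_i(O\setminus B;R^k_{-i})>0$. Since $G$ respects first choices, some $b\in B$ is not ranked first at $R^k$ by any agent other than $i$. By (a), $b\ne a_j$ for all $j\notin\{i_1,\dots,i_k,i\}$. Moreover $b\neq a_i$, because $A$ and $B$ are disjoint.

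Put $i_{k+1}=i$, $b_{k+1}=b$ and $A_{k+1}=A$. Obtain $R^{k+1}$ from $R^k$ by giving $i$ a ranking as in (O2) for the objects $a_i\in A$ and $b\in B$. The other reports are unchanged, so $i$ is still active. Her old and new rankings are both normal, so $R^{k+1}$ is maximal. Properties (a), (b) and (c) hold for $k+1$.

\medskip
\noindent\textbf{Step 3.} \emph{Property (d) holds for $k+1$.}

For $p\le k+1$, let $x_p=G_{i_p}(A_p;R^{k+1}_{-i_p})\ge0$. By (b),
\[
t_{i_p}(R^{k+1})=x_p\,(\one_{a_{i_p}}-\one_{b_p}),
\]
and we have shown that $x_{k+1}>0$.

Suppose no agent outside $\{i_1,\dots,i_{k+1}\}$ is active at $R^{k+1}$. Let $p$ be the smallest index with $x_p>0$. Then only the agents $i_q$ with $q\ge p$ can have nonzero trades. By (c), $a_{i_q}\ne b_p$ for all such $q$. Applying \eqref{eq:balance} to the object $b_p$ gives
\[
0=-\sum_{q=p}^{k+1}x_q\,\one\{b_q=b_p\}\le-x_p<0,
\]
a contradiction. So (d) holds.

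\medskip
The construction therefore never stops. This is impossible, because (d) fails for $k=|N|$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:main}}]
Let $t$ be the trade of $G=G^1+\dots+G^s$, where each $G^h$ is simple. Let $g=f+t$ be a mechanism.

Fix $i$, $R_{-i}$ and $S$ such that every object outside $S$ is ranked first by some agent other than $i$. Choose $R_i$ with top set $S$. By Lemma \ref{lem:cover},
\[
1\ge g_i(R;S)=f_i(R;S)+G_i(S;R_{-i})=1+\sum_{h=1}^s G^h_i(S;R_{-i}).
\]
Every term of the sum is nonnegative, so every term is zero. Thus each $G^h$ respects first choices, and Theorem \ref{thm:notrade} gives $G^h=0$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor:rank}}]
By Lemma \ref{lem:scheme}, $g-f$ is the trade of a nonzero scheme. If every $\G_i$ were an antichain, the scheme would be simple by Proposition \ref{prop:classes}(1) with $D=O$. This contradicts Theorem \ref{thm:main}. For the second statement, note that sets of a common size $k_i$ form an antichain.
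\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:multi}}]
Suppose $S$ is a top set of $R_i$ and every object outside $S$ is ranked first by another agent. The proof of Lemma \ref{lem:cover} gives $f_i(R;S)=q_i$, and no mechanism can exceed this value. The proof of Theorem \ref{thm:main} now applies with $q_i$ in place of $1$.
\end{proof}

\end{document}
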